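\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Maximizers for Neumann spectral problems]{Existence of compactly supported maximizers for Neumann spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every upper semicontinuous increasing functional of the first $k$ Neumann eigenvalues has a compactly supported maximizer among the densities $\rho:\R^N\to[0,1]$ of unit mass. For the $k$-th eigenvalue, all maximizers are compactly supported. We also prove that, for every $N\geq 2$ and $k\geq 3$, the union of $k$ equal balls does not maximize the $k$-th eigenvalue, even among Lipschitz open sets.
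\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the maximization of the eigenvalues $0=\mu_0\leq\mu_1\leq\mu_2\leq\dots$ of the Neumann Laplacian, under a volume constraint in $\R^N$.

The answer is known for the first two of them. A ball maximizes $\mu_1$, by the theorems of Szeg\H{o} and Weinberger~\cite{S,W}, and two equal balls maximize $\mu_2$, by a theorem of Bucur and Henrot~\cite{BH} (see~\cite{GNP} for simply connected planar domains). For general $k$, even the existence question meets two obstacles. The Neumann spectrum is very unstable under perturbations of the set, and a maximizing sequence may spread out to infinity. The first obstacle is avoided in~\cite{BH,BMO} by working with \emph{densities}, that is, measurable functions $\rho:\R^N\to[0,1]$ whose mass $|\rho|:=\int\rho$ is positive and finite. Their eigenvalues are
\begin{equation}\label{defmu}
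\mu_i(\rho):=\inf_{S}\ \max_{u\in S\setminus\{0\}}\ \frac{\int\rho\,|\nabla u|^2}{\int\rho\,u^2}\,,
\end{equation}
where $S$ ranges over the $(i+1)$-dimensional subspaces of $C^\infty_c(\R^N)$ on which the denominator is positive definite. When $\rho$ is the characteristic function of a bounded Lipschitz open set, these are the usual Neumann eigenvalues. The best existence result in this class is the following one, from~\cite{BMO}.

\begin{theorem}[Bucur--Martinet--Oudet, 2023]\label{BMO}
The supremum of $\mu_k$ among the densities of unit mass is attained by a collection of at most $k$ densities of total mass one, where the spectrum of a collection is the union of the spectra of its members.
\end{theorem}

The collection is what remains of the second obstacle: its members are the pieces of a maximizing sequence, and they lie infinitely far from each other. The theorem does not say that they have bounded support, so it does not allow one to assemble them into a single density. To our knowledge, it has remained open for general $k$ whether the supremum is attained in $\R^N$, and whether an optimal density can have an unbounded tail.

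For the Dirichlet Laplacian, the loss of compactness at infinity was overcome by Mazzoleni and Pratelli~\cite{MP} and by Bucur~\cite{B}. Both arguments use that eigenfunctions vanish on the boundary, so that a thin tail can be removed at a small cost. This fails for Neumann conditions. An eigenfunction may be large on a tail, and removing the tail may disconnect the rest and create new zero eigenvalues. We show that the conclusion is nevertheless true, and for all increasing functionals.

\begin{maintheorem}[Existence of compactly supported maximizers]\label{main}
Let $N\geq2$, $k\geq1$, and let $\F:[0,\infty)^k\to\R$ be upper semicontinuous and nondecreasing in each variable. Then the problem
\begin{equation}\label{problem}
\sup\Big\{\F\big(\mu_1(\rho),\dots,\mu_k(\rho)\big):\ \rho:\R^N\to[0,1],\ |\rho|=1\Big\}
\end{equation}
has a compactly supported maximizer. If moreover $\F(ta)>\F(a)$ whenever $t>1$ and $a_k>0$, then every maximizer is compactly supported. This applies in particular to $\mu_k$ and to $\mu_1+\dots+\mu_k$.
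\end{maintheorem}

The proof is built on the key idea of~\cite{MP}. One operates on a thin tail at the length scale dictated by its volume, and optimality then forces the size of the tail to decay so fast that it vanishes at a finite distance. Since a Neumann tail cannot be cut, we move it instead, in two ways. First we smear it at the scale $m^{1/N}$, where $m$ bounds its mass. This lowers the density to at most $1/2$, and shows that the multiplier of the constraint $\rho\leq1$ is negligible in the tail. Then we pull the tail inwards, which shows that this multiplier controls all of its energy. Both operations need eigenfunctions, which a general density may not have, so we first obtain an optimality system from a regularized problem.

Our second result shows that for $k\geq3$ the maximizers of $\mu_k$ do not continue the pattern of the cases $k=1,2$. In the plane this is visible in the computations of~\cite{AF,BMO}; see also~\cite{PRF}.

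\begin{maintheorem}[Non-optimality of $k$ equal balls]\label{balls}
For every $N\geq2$ and $k\geq3$ there is a bounded Lipschitz open set $\Omega\subseteq\R^N$ such that $|\Omega|^{2/N}\mu_k(\Omega)>(k|B_1|)^{2/N}\mu_1(B_1)$, where $B_1$ is the unit ball.
\end{maintheorem}

We do not prove that problem~\eqref{problem} has a solution which is a characteristic function, so the existence of optimal \emph{sets} is not settled here. Nor do we obtain, as is done in~\cite{MP}, a bound on the support independent of $\F$.

Several tools are borrowed. Adding a small constant to the conductivity is a device from~\cite{BMO}. Families of eigenfunctions are produced by convex separation, as for extremal metrics~\cite{Na}. The optimality system has the structure found by Kohn and Strang in optimal design~\cite{KS}. We also use Lions' concentration-compactness~\cite{L}, disjointly supported test functions as in~\cite{CM}, De Giorgi's iteration, and thin handles as in~\cite{JM}.

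Section~\ref{prelim} fixes the notation. Theorem~\ref{main} is proved in Section~\ref{sec2}, without using Theorem~\ref{BMO}, and Theorem~\ref{balls} is proved in Section~\ref{sec3}.

\subsection{Notation and preliminaries}\label{prelim}

We write $B_R$ for the open ball of radius $R$ centered at the origin, and $g^+=\max\{g,0\}$. The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line.

By truncation and mollification, bounded Lipschitz functions can be used in~\eqref{defmu} in place of $C^\infty_c(\R^N)$. The eigenvalues do not change if $\rho$ is multiplied by a constant, and $|\rho|^{2/N}\mu_i(\rho)$ is invariant under dilations.

For $n\geq1$ we set
\[
L_n:=2^n\,,\qquad \T_n:=\R^N/(L_n\mathbb Z)^N\,,\qquad \eps_n:=\frac{1}{n\,|\T_n|}\,,
\]
and we identify $\T_n$, when needed, with a cube centered at the origin. For a density $\rho$ on $\T_n$, we define $\mu_i^n(\rho)$ as in~\eqref{defmu}, with Lipschitz test functions on $\T_n$ and with numerator $\int(\rho+\eps_n)|\nabla u|^2$. These numbers are the eigenvalues of
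\begin{equation}\label{regeq}
-\dv\big((\rho+\eps_n)\nabla u\big)=\mu\,\rho\,u\,,\qquad u\in H^1(\T_n)\,,
\end{equation}
and they have finite multiplicity by Rellich's theorem. Since the Rayleigh quotient of a fixed subspace is weakly* continuous in $\rho$, each $\mu_i^n$ is weakly* upper semicontinuous.

We will use the classical first order perturbation formula~\cite[Chapter~VII]{K} in the following form. If $\rho$ and $\rho+h$ are densities on $\T_n$ and $\mu=\mu_i^n(\rho)$, then as $s\downarrow0$ one has $\mu_i^n(\rho+sh)\to\mu$ and
\begin{equation}\label{perturb}
\mu_i^n(\rho+sh)\geq\mu+s\min_u\int h\,\big(|\nabla u|^2-\mu u^2\big)+o(s)\,,
\end{equation}
where the minimum is taken over the solutions of~\eqref{regeq} with $\int\rho u^2=1$.

\section{Proof of Theorem~\ref{main}}\label{sec2}

It is enough to study one special family of functionals. Given $a\in[0,\infty)^k$ with $a_k>0$, let $I:=\{i:a_i>0\}$ and
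\[
\Phi(\rho):=\min_{i\in I}\frac{\mu_i(\rho)}{a_i}\,,\qquad \Phi^*:=\sup\big\{\Phi(\rho):|\rho|=1\big\}\,.
\]
The eigenvalue $\mu_k$ is bounded among the densities of unit mass (see~\cite{BMO}, or~\eqref{crude} below), so $0<\Phi^*<\infty$.

\begin{prop}\label{key}
For every such $a$, the supremum $\Phi^*$ is attained, and every density which attains it is compactly supported.
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{main}]
Take a maximizing sequence for~\eqref{problem} along which $(\mu_1,\dots,\mu_k)$ converges to some $a$. By upper semicontinuity, $\F(a)$ is at least the supremum in~\eqref{problem}. If $a=0$, a ball is a maximizer. Otherwise $a_k>0$ and $\Phi^*\geq1$, so Proposition~\ref{key} gives a compactly supported density of unit mass with $\mu_i\geq a_i$ for every $i\leq k$. This density is a maximizer, because $\F$ is nondecreasing.

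Suppose now that $\F$ satisfies the additional assumption. Let $\rho$ be any maximizer, and let $a$ be the vector of its first $k$ eigenvalues. Then $a_k>0$, since a ball gives a value strictly larger than $\F(0)$. If $\Phi^*>1$, some density of unit mass has $\mu_i\geq ta_i$ for all $i\leq k$ with $t>1$, against the maximality of $\rho$. Hence $\Phi(\rho)=1=\Phi^*$, and $\rho$ is compactly supported by Proposition~\ref{key}.
\end{proof}

The proof of the proposition takes three subsections. In the first we show that the solutions of a certain optimality system have no tails (Lemma~\ref{tails}). In the second we obtain this system as the limit of regularized problems (Lemma~\ref{limit}). The third combines the two results.

\subsection{Boundedness of the tails}

We consider maps $U=(u_l)_{l\in\N}$ with values in $\ell^2$, and we write $|DU|^2=\sum_l|\nabla u_l|^2$. Infinitely many components are allowed because no bound on the multiplicities will be available.

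\begin{defin}\label{critical}
A density $\rho$ on $\R^N$ is \emph{critical} if there are constants $c>0$ and $0<\alpha\leq\beta$, numbers $\lambda_l\in[\alpha,\beta]$, and a map $U\in H^1_{\rm loc}(\R^N;\ell^2)$ with $\int\rho\,(|U|^2+|DU|^2)<\infty$, such that
\begin{gather}
-\dv(\rho\nabla u_l)=\lambda_l\,\rho\,u_l\quad\text{in $\R^N$, for every $l$,}\label{eq}\\
\rho\,g=g^+\quad\text{a.e.},\qquad\text{where}\quad g:=|DU|^2-\sum_l\lambda_lu_l^2+c\,.\label{bang}
\end{gather}
\end{defin}

Condition~\eqref{bang} says that $\rho=1$ where $g>0$ and $\rho=0$ where $g<0$. Thus $g^+$ is the multiplier of the constraint $\rho\leq1$. The aim of this subsection is the following result.

\begin{lemma}\label{tails}
Every critical density is compactly supported.
\end{lemma}

Fix a critical density $\rho$. In this subsection the constants depend only on $N,\alpha,\beta$ and $c$. From~\eqref{bang} we get $g^+\in L^1(\R^N)$ and the pointwise bounds
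\begin{equation}\label{pointwise}
|DU|^2\leq g^++\beta|U|^2\,,\qquad c\rho\leq g^++\beta\rho|U|^2\,.
\end{equation}
We measure the tail outside $B_R$ by
\[
q(R):=\int_{|x|>R}\rho+\rho|U|^2+\rho|DU|^2+g^+\,,
\]
which tends to $0$ as $R\to\infty$. The first lemma estimates the effect of moving the tail.

\begin{lemma}\label{transport}
Let $X\in C^\infty_c(\R^N;\R^N)$ vanish on $B_R$, with $|X|\leq\sigma\leq\sigma_0:=1/(2\sqrt\beta)$ and $\|DX\|\leq\eta\leq1/2$. Let $\Psi={\rm id}+X$, and let $\rho_\Psi:=(\rho/\det D\Psi)\circ\Psi^{-1}$ be the push-forward of $\rho$. Then
\begin{equation}\label{transp}
\int(1-\rho_\Psi)\,g^+\leq2\int\rho\sum_l\nabla u_l\cdot DX\,\nabla u_l+C(\eta^2+\sigma^2)\,q(R)\,.
\end{equation}
\end{lemma}
\begin{proof}
Set $v_l=u_l\circ\Psi$, so that $v_l-u_l\in H^1$ has compact support. Since $\nabla v_l=D\Psi^T(\nabla u_l\circ\Psi)$, the inequality $|y|^2\geq2y\cdot z-|z|^2$ gives
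\[
|\nabla u_l\circ\Psi|^2-|\nabla u_l|^2\geq2\nabla u_l\cdot\nabla(v_l-u_l)-\big(|D\Psi\nabla u_l|^2-|\nabla u_l|^2\big)\,.
\]
We integrate against $\rho$, test~\eqref{eq} with $v_l-u_l$, and sum over $l$. Using the identity $2u_l(v_l-u_l)-(v_l^2-u_l^2)=-(v_l-u_l)^2$ and the equality of the masses of $\rho_\Psi$ and $\rho$, we obtain
\[
\int(\rho_\Psi-\rho)\,g\geq-\int\rho\sum_l\big(|D\Psi\nabla u_l|^2-|\nabla u_l|^2\big)-\beta\int\rho\,|U\circ\Psi-U|^2\,.
\]
By~\eqref{bang}, the left side is at most $\int(\rho_\Psi-1)g^+$. Expanding $|D\Psi\nabla u_l|^2$, we see that~\eqref{transp} follows once the last integral is bounded by $C\sigma^2q(R)$.

For $0\leq t\leq1$, let $\Psi_t={\rm id}+tX$ and $y(t)=\|U\circ\Psi_t-U\|_{L^2(\rho\,dx)}$. The function $y$ is bounded, because $X$ has compact support. Each $\Psi_t$ maps $\{|x|>R\}$ onto itself, with Jacobian at least $2^{-N}$. Hence the first bound in~\eqref{pointwise} yields
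\[
y(t)\leq\sigma\int_0^t\Big(\int_{|x|>R}\rho\,|DU|^2\circ\Psi_s\Big)^{\frac12}ds
\leq\sigma\int_0^t\Big(C\sqrt{q(R)}+\sqrt\beta\,y(s)\Big)\,ds\,.
\]
As $\sigma\sqrt\beta\leq1/2$, we conclude that $\sup y\leq C\sigma\sqrt{q(R)}$.
\end{proof}

Our first operation smears the tail at the scale $q(R)^{1/N}$.

\begin{lemma}\label{smear}
For all $R,h>0$ one has
\[
\int_{|x|>R+2h}g^+\leq C\Big(1+\frac1h\Big)\,q(R)^{1+\frac1N}\,.
\]
\end{lemma}
\begin{proof}
We may assume $q(R)>0$, and we define $\sigma$ by $|B_\sigma|=2q(R)$. If $\sigma>\min\{h/4,\sigma_0\}$ there is nothing to prove, since the left side is at most $q(R)$.

Otherwise, for $D$ large take $\zeta\in C^\infty_c(\R^N;[0,1])$ vanishing on $B_R$, equal to $1$ on $\{R+h\leq|x|\leq D\}$, and with $|\nabla\zeta|\leq2/h$. We apply Lemma~\ref{transport} to $X=\sigma\zeta z$, with $\eta=2\sigma/h$, and we average over $z\in B_1$. The first term on the right of~\eqref{transp} is odd in $z$, so it disappears. Calling $\tilde\rho$ the average of the functions $\rho_\Psi$, we get
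\[
\int(1-\tilde\rho)\,g^+\leq C\Big(\frac{\sigma^2}{h^2}+\sigma^2\Big)q(R)\,.
\]
On $B_R$ we have $\tilde\rho=\rho$, so the integrand vanishes there. Everywhere we have $\tilde\rho\leq1+C\sigma/h$. Finally, if $R+2h<|x|<D-h$, then $\tilde\rho(x)$ is the mean of $\rho$ on the ball $x+B_\sigma$, which is at most $q(R)/|B_\sigma|=1/2$. Therefore
\[
\frac12\int_{R+2h<|x|<D-h}g^+\leq C\Big(\frac\sigma h+\frac{\sigma^2}{h^2}+\sigma^2\Big)q(R)\leq C\Big(1+\frac1h\Big)\sigma\,q(R)\,,
\]
and it remains to let $D\to\infty$.
\end{proof}

Our second operation pulls the tail inwards.

\begin{lemma}\label{pull}
For $0<h\leq R$ one has
\begin{gather}
\int_{|x|>R+h}\rho\,|DU|^2\leq C\,\frac Rh\int_{|x|>R}g^+\,,\label{pull1}\\
\int_{|x|>R+h}\rho\,|U|^2\leq C\Big(1+\frac1{h^2}\Big)\int_{|x|>R}\rho\,|DU|^2\,.\label{pull2}
\end{gather}
\end{lemma}
\begin{proof}
Let $\xi\in C^\infty_c(\R^N;\R^N)$ vanish on $B_R$, and apply Lemma~\ref{transport} to $X=-s\xi$ with $s>0$ small. Since $\rho\leq1$, we have $\rho_\Psi\leq1+s\dv\xi+O(s^2)$ uniformly. Dividing~\eqref{transp} by $s$ and letting $s\downarrow0$ gives
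\begin{equation}\label{virial}
2\int\rho\sum_l\nabla u_l\cdot D\xi\,\nabla u_l\leq\int g^+\dv\xi\,.
\end{equation}
Choose a smooth nondecreasing function $\gamma$, equal to $0$ on $[0,R]$ and to $1$ on $[R+h,\infty)$, with $\gamma'\leq2/h$. The field $\xi=\gamma(|x|)x$ is allowed in~\eqref{virial}, because cutting it off between the radii $D$ and $2D$ produces an error at most $Cq(D)$. It satisfies $D\xi\geq\gamma\,{\rm Id}$ and $\dv\xi\leq(N+4)R/h$, and this proves~\eqref{pull1}.

To get~\eqref{pull2}, we test~\eqref{eq} with $\zeta^2u_l$, where $\zeta$ is as in the proof of Lemma~\ref{smear}, and we sum over $l$. This gives
\[
\alpha\int\rho\,\zeta^2|U|^2\leq\int\rho\,\zeta^2|DU|^2+2\int\rho\,\zeta\,|\nabla\zeta|\,|U|\,|DU|\,.
\]
We conclude by Young's inequality, letting $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tails}]
Let $0<h\leq R$. We apply Lemma~\ref{smear} at the radius $R$, then~\eqref{pull1} at the radius $R+2h$, and then~\eqref{pull2} at the radius $R+3h$. Together with the second bound in~\eqref{pointwise}, this controls all four terms of $q(R+4h)$:
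\[
q(R+4h)\leq C\,\frac Rh\Big(1+\frac1h\Big)^3q(R)^{1+\frac1N}\,.
\]
Given $R_0\geq1$, set $R_j=(2-2^{-j})R_0$ and $q_j=q(R_j)$. Taking $4h=R_{j+1}-R_j$, we find
\[
q_{j+1}\leq C_0\,16^j\,q_j^{1+\frac1N}\,,
\]
with $C_0$ independent of $j$ and of $R_0$. Choose $R_0$ so large that $C_0\,q_0^{1/N}\leq16^{-N}$. By induction $q_j\leq16^{-Nj}q_0$. Hence $q(2R_0)=0$, and $\rho$ vanishes a.e.\ outside $B_{2R_0}$.
\end{proof}

\subsection{The regularized problem}

In this subsection we construct critical densities. We begin with three lemmas on the eigenvalues. In the first one, $C_1:=2^{N+1}(k+1)$, and $r$ is an integer power of $2$, with $r\leq L_n/2$.

\begin{lemma}\label{grid}
Let $\rho$ be a density on $\T_n$, and let $A$ be a set with $\int_A\rho\geq\delta>0$. If $\int_{A\cap Q}\rho\leq\delta/C_1$ for every cube $Q$ of the grid of side $r$, then
\[
\mu_k^n(\rho)\leq\frac{4C_1}{\delta r^2}\Big(|\rho|+\frac1n\Big)\,.
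\]
The same holds for $\mu_k$ on $\R^N$, without the term $1/n$.
\end{lemma}
\begin{proof}
Color the cubes with $2^N$ colors, according to the parities of their coordinates. Cubes of the same color have distance at least $r$, and one of the colors carries a mass at least $2(k+1)\delta/C_1$ of $\rho\chi_A$. Adding one cube at a time, we form $k+1$ disjoint groups $A_0,\dots,A_k$ of cubes of this color, each carrying a mass between $\delta/C_1$ and $2\delta/C_1$. The functions $(1-2\,{\rm dist}(\cdot,A_j)/r)^+$ are positive on disjoint sets, and their Rayleigh quotients satisfy the stated bound.
\end{proof}

Let $A$ be the whole space, and let $r$ be the largest power of $2$ with $r^N\leq|\rho|/C_1$. Since $\rho\leq1$, the lemma gives a constant $C_2=C_2(k,N)$ such that
\begin{equation}\label{crude}
\mu_k(\rho)\leq C_2|\rho|^{-\frac2N}\ \text{ on }\R^N\,,\qquad \mu_k^n(\rho)\leq C_2|\rho|^{-\frac2N}\ \text{ on }\T_n\,,\ \text{ if }|\rho|\geq\frac1n\,.
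\end{equation}

\begin{lemma}\label{split}
Let $\rho_n$ be densities on $\T_n$ with $|\rho_n|\to m\in(0,\infty)$ and $\inf_n\mu_k^n(\rho_n)>0$. Up to a subsequence, there are points $x_n^1,\dots,x_n^p\in\T_n$, with $p\leq k$ and with mutual distances tending to infinity, such that $\rho_n(x_n^j+\cdot)$ converges weakly* to a density $\rho^j$ on $\R^N$ for each $j$, and $\sum_j|\rho^j|=m$.
\end{lemma}
\begin{proof}
Suppose that $p\geq0$ sequences of points have been found, and that $2\delta:=m-\sum_j|\rho^j|$ is positive. If $R_n\to\infty$ slowly enough, the complement $A_n$ of the balls of radius $R_n$ around the points $x_n^j$ carries a mass at least $\delta$ for large $n$. Fix $r$ so large that the conclusion of Lemma~\ref{grid} is false for all large $n$. Then some cube $Q_n$ of side $r$ satisfies $\int_{A_n\cap Q_n}\rho_n>\delta/C_1$. Its center is the next point $x_n^{p+1}$, and the corresponding limit is not zero.

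This procedure cannot produce $k+1$ sequences. Indeed, the functions $\min\{1,(2-|x-x_n^j|/R)^+\}$ have disjoint supports for large $n$, and their Rayleigh quotients are asymptotically at most $mR^{-2}/\int_{B_R}\rho^j$. With $k+1$ of them and $R$ arbitrarily large, we would get $\mu_k^n(\rho_n)\to0$.
\end{proof}

\begin{lemma}\label{approx}
For every density $\rho$ on $\R^N$ there are densities $\bar\rho_n$ on $\T_n$ such that $\bar\rho_n\to\rho$ in $L^1(\R^N)$ and $\liminf_n\mu_i^n(\bar\rho_n)\geq\mu_i(\rho)$ for every $i$.
\end{lemma}
\begin{proof}
Let $\omega=\chi_{B_\sigma}/|B_\sigma|$ and $\rho_\sigma=\rho*\omega$. For a bounded Lipschitz function $u$, the inequalities of Jensen and of Poincar\'e on balls give
\[
\int\rho\,|\nabla(u*\omega)|^2\leq\int\rho_\sigma|\nabla u|^2\,,\qquad
\int\rho\,(u*\omega)^2\geq\int\rho_\sigma u^2-C\sigma^2\int\rho_\sigma|\nabla u|^2\,.
\]
Hence $\mu_i(\rho)\leq\Lambda/(1-C\sigma^2\Lambda)$ whenever $\Lambda>\mu_i(\rho_\sigma)$ and $C\sigma^2\Lambda<1$. It follows that $\liminf_{\sigma\to0}\mu_i(\rho_\sigma)\geq\mu_i(\rho)$.

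Consider now the periodization $\sum_{z\in\mathbb Z^N}\rho_\sigma(x+L_nz)$. The balls $x+L_nz+B_\sigma$ are disjoint, and at most one of them meets $B_{L_n/2-\sigma}$. So the periodization is at most $1+\delta_n$, where $\delta_n=|B_\sigma|^{-1}\int_{|x|\geq L_n/2-\sigma}\rho$. Let $\bar\rho_n$ be the periodization divided by $1+\delta_n$. Lifting test functions from $\T_n$ to $\R^N$, we see that $\mu_i^n(\bar\rho_n)\geq\mu_i(\rho_\sigma)$. It suffices to choose $\sigma=\sigma_n\to0$ so slowly that $\delta_n\to0$.
\end{proof}

We can now state the regularized problem. Let $\Phi^n:=\min_{i\in I}\mu_i^n/a_i$. In place of the constraint on the mass we use the factor
\begin{equation}\label{psi}
\psi(m):=m^{\frac2N}\Big(\frac{2m}{1+m^2}\Big)^{\frac1N}\,.
\end{equation}
Notice that $\psi'>0$, and that $\psi(m)\leq m^{2/N}$ with equality only for $m=1$. By~\eqref{crude} we can fix $M>1$ such that, for large $n$, one has $\Phi^n(\rho)\psi(|\rho|)<\Phi^*/2$ whenever $|\rho|\in\{1/M,M\}$. Among the densities on $\T_n$ with $1/M\leq|\rho|\leq M$, we maximize
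\begin{equation}\label{Jn}
J_n(\rho):=\Phi^n(\rho)\,\psi(|\rho|)-\theta\int_{\T_n}(\rho-\bar\rho_n)^2\,.
\end{equation}
Two cases will be used. In the first, $\theta=0$. In the second, $\theta=1$ and $\bar\rho_n$ is given by Lemma~\ref{approx}, applied to a density which attains $\Phi^*$.

In both cases a maximizer $\rho_n$ exists, by weak* compactness and upper semicontinuity, and Lemma~\ref{approx} gives
\begin{equation}\label{lower}
\liminf_{n\to\infty}J_n(\rho_n)\geq\Phi^*\,.
\end{equation}
Consequently, for large $n$ we have $1/M<|\rho_n|<M$, and the eigenvalues $\mu_i^n(\rho_n)$ with $i\in I$ lie in a fixed interval $[\alpha,\beta]\subseteq(0,\infty)$. We set
\[
c_n:=\frac{\psi'(|\rho_n|)}{\psi(|\rho_n|)}\,,\qquad f_n:=\frac{2\theta\,(\rho_n-\bar\rho_n)}{\Phi^n(\rho_n)\,\psi(|\rho_n|)}\,.
\]
The numbers $c_n$ stay in a compact subset of $(0,\infty)$, and the functions $f_n$ are uniformly bounded.

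\begin{lemma}\label{multipliers}
For large $n$ there is a finite family $U_n=(u_{n,l})_l$ of solutions of~\eqref{regeq} for $\rho_n$, with eigenvalues $\lambda_{n,l}\in\{\mu_i^n(\rho_n):i\in I\}$, such that $\sum_l\lambda_{n,l}\int\rho_nu_{n,l}^2=1$ and
\begin{equation}\label{bangn}
\rho_n\,g_n=g_n^+\,,\qquad\text{where}\quad g_n:=|DU_n|^2-\sum_l\lambda_{n,l}u_{n,l}^2+c_n-f_n\,.
\end{equation}
\end{lemma}
\begin{proof}
Consider the functions $|\nabla u|^2-\mu u^2$, where $\mu=\mu_i^n(\rho_n)$ for an index $i$ which realizes the minimum in $\Phi^n(\rho_n)$, and where $u$ is a corresponding eigenfunction with $\mu\int\rho_nu^2=1$. Their convex hull $\mathcal G$ is a compact subset of a finite-dimensional subspace of $L^1(\T_n)$.

For any measurable $\rho':\T_n\to[0,1]$, the density $\rho_n+s(\rho'-\rho_n)$ is admissible for small $s>0$. By maximality and by~\eqref{perturb},
\[
\min_{\gamma\in\mathcal G}\int(\rho'-\rho_n)(\gamma+c_n-f_n)\leq0\,.
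\]
The integral is affine in each of $\rho'$ and $\gamma$, and both range over convex sets. By the minimax theorem there is one $\gamma\in\mathcal G$ for which the integral is nonpositive for every $\rho'$. Absorbing the convex coefficients of $\gamma$ into the eigenfunctions defines $U_n$. The choice $\rho'=\chi_{\{g_n>0\}}$ gives $\int g_n^+\leq\int\rho_ng_n$, which implies~\eqref{bangn}.
\end{proof}

\begin{lemma}\label{limit}
Assume that $f_n\to0$ in $L^2$. If $x_n\in\T_n$ and $\rho_n(x_n+\cdot)$ converges weakly* to a density $\rho$, then $\rho$ is critical.
\end{lemma}
\begin{proof}
We may take $x_n=0$, and we pass to subsequences freely, so that $c_n\to c>0$ and each $\mu_i^n(\rho_n)$ converges. By~\eqref{regeq} we have $\int(\rho_n+\eps_n)|DU_n|^2=1$. Hence~\eqref{bangn} gives
\begin{equation}\label{bounds}
\int\rho_n|U_n|^2\leq\frac1\alpha\,,\qquad\int g_n^+\leq C\,,\qquad|DU_n|^2\leq g_n^++\beta|U_n|^2+C\,.
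\end{equation}

\smallskip\noindent\emph{Step I. The maps $U_n$ are bounded in $H^1(B_R;\ell^2)$ for every $R$.}
We may assume $\int_{B_R}\rho>0$, and by~\eqref{bounds} it is enough to bound $\|U_n\|_{L^2(B_R)}$. Suppose that this norm tends to infinity. By~\eqref{bounds}, the scalar functions $|U_n|/\|U_n\|_{L^2(B_R)}$ are bounded in $H^1(B_R)$. They converge in $L^2(B_R)$ to some $v\geq0$ of unit norm, with $|\nabla v|\leq\sqrt\beta\,v$ and $\int_{B_R}\rho v^2=0$. For every $\delta>0$ the function $\log(v+\delta)$ is then $\sqrt\beta$-Lipschitz. Letting $\delta\to0$, we find that $v>0$ throughout $B_R$, a contradiction.

\smallskip\noindent\emph{Step II. Compactness.}
Divide the components of $U_n$ into blocks indexed by $i\in I$, so that block $i$ consists of eigenfunctions for $\mu_i^n(\rho_n)$, and regard each block as a map into its own copy of $\ell^2$. An orthogonal transformation within a block preserves all the properties in Lemma~\ref{multipliers}.

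Let $\varphi_1,\varphi_2,\dots$ list orthonormal bases of Neumann eigenfunctions of all the balls $B_R$, $R\in\N$, extended by zero. By the Gram--Schmidt process we can arrange that, in each block, the vector $\int\varphi_jU_n$ lies in the span of the first $j$ coordinate vectors. For each $j$ these vectors then converge along a subsequence. By Step~I, the expansion of $U_n$ in the eigenfunctions of $B_R$ converges in $L^2(B_R;\ell^2)$ uniformly in $n$. Therefore $U_n\to U$ strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. We relabel the components of $U$ as $u_l$, $l\in\N$, and call $\lambda_l\in[\alpha,\beta]$ the limit eigenvalues. We may also assume that $\rho_nDU_n$ converges weakly in $L^2_{\rm loc}$ to some $\tau=(\tau_l)_l$.

\smallskip\noindent\emph{Step III. The limit system.}
Since $\eps_nDU_n\to0$ in $L^2_{\rm loc}$, we have $-\dv\tau_l=\lambda_l\rho u_l$. Let $0\leq\varphi\in C^\infty_c(\R^N)$. Testing~\eqref{regeq} with $\varphi u_{n,l}$ and the limit equation with $\varphi u_l$, and summing over $l$, we obtain
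\[
\int\varphi\,\rho_n|DU_n|^2\to\int\varphi\,\tau\cdot DU\,.
\]
It follows that
\begin{equation}\label{defect}
0\leq\lim_{n\to\infty}\int\varphi\,\rho_n|DU_n-DU|^2=\int\varphi\,\big(\rho|DU|^2-\tau\cdot DU\big)=:E\,.
\end{equation}
Define $g$ as in~\eqref{bang}. The functions $g_n-|DU_n|^2$ converge to $g-|DU|^2$ in $L^1_{\rm loc}$. Using weak lower semicontinuity on the set $\{g>0\}$, and then~\eqref{bangn}, we get
\[
\int\varphi\,g^+\leq\liminf_{n\to\infty}\int\varphi\,g_n^+=\lim_{n\to\infty}\int\varphi\,\rho_ng_n=\int\varphi\,\rho g-E\leq\int\varphi\,g^+-E\,.
\]
Hence $E=0$ and $\rho g=g^+$. By~\eqref{defect} we then have $\tau=\rho DU$, so~\eqref{eq} holds. Finally, the bounds $\int\rho_n|DU_n|^2\leq1$ and $\int\rho_n|U_n|^2\leq1/\alpha$ pass to the limit.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

It remains to apply Lemmas~\ref{tails} and~\ref{limit} to the two versions of~\eqref{Jn}.

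\begin{proof}[Proof of Proposition~\ref{key}]
We start with $\theta=0$, so that $f_n=0$, and we call $V_n$ the maximum of $J_n$ in this case. Take a subsequence along which $V_n$ tends to its upper limit and $|\rho_n|\to m$, and apply Lemma~\ref{split}. The limits $\rho^1,\dots,\rho^p$ are critical by Lemma~\ref{limit}, hence compactly supported by Lemma~\ref{tails}. We translate them into balls with disjoint closures, and we let $\hat\rho$ be their sum. This is a compactly supported density of mass $m$.

A test function for $\hat\rho$ can be split, without changing either integral in~\eqref{defmu}, into $p$ compactly supported pieces, one near each ball. These pieces can be transplanted to $\T_n$ around the points $x_n^j$, and the corresponding integrals converge. Therefore $\limsup_n\mu_i^n(\rho_n)\leq\mu_i(\hat\rho)$ for every $i$. By~\eqref{lower}, by scaling and by~\eqref{psi},
\[
\Phi^*\leq\limsup_{n\to\infty}V_n\leq\Phi(\hat\rho)\,\psi(m)\leq\Phi^*m^{-\frac2N}\psi(m)\leq\Phi^*\,.
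\]
All these inequalities are then equalities. Thus $m=1$, the density $\hat\rho$ attains $\Phi^*$, and $V_n\to\Phi^*$ along the whole sequence.

Let now $\rho$ be any density which attains $\Phi^*$. We take $\theta=1$, with $\bar\rho_n$ given by Lemma~\ref{approx} for $\rho$. The new maximizers $\rho_n$ satisfy
\[
\int_{\T_n}(\rho_n-\bar\rho_n)^2\leq V_n-J_n(\rho_n)\,,
\]
and the right side has upper limit at most $0$ by~\eqref{lower}. Hence $f_n\to0$ in $L^2$, and $\rho_n\to\rho$ in $L^1_{\rm loc}$. By Lemma~\ref{limit} the density $\rho$ is critical, and by Lemma~\ref{tails} it is compactly supported.
\end{proof}

\section{Proof of Theorem~\ref{balls}}\label{sec3}

The construction is suggested by~\eqref{bang}, which bounds $|DU|$ in the empty region. Across the narrow gap between two balls, this forces the eigenfunctions to be mirror images of each other, and three reflections around a triangle are incompatible. We turn this remark into a direct argument, based on two elementary lemmas.

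Let $\mu:=\mu_1(B_1)$. For $d>0$ small, let $p_1,p_2,p_3$ be the vertices of an equilateral triangle of side $2+d^2$ in a fixed plane $\Pi$ through the origin, with sides in fixed directions. For $ij\in\{12,23,31\}$, let $e_{ij}$ be the unit vector pointing from $p_i$ to $p_j$, let $t_{ij}\in\Pi$ be a unit vector orthogonal to it, and let $R_{ij}$ be the reflection with respect to $e_{ij}^\perp$. The eigenfunctions for $\mu$ on the union of the three balls $p_i+B_1$ are parametrized by $a=(a_1,a_2,a_3)\in(\R^N)^3$: we call $\phi_a$ the one with $\phi_a(p_i+\omega)=a_i\cdot\omega$ for $|\omega|=1$. Finally, we let $b_{ij}$ be the projection of $a_i-R_{ij}a_j$ on $\Pi$, and we set $b^2=\sum|b_{ij}|^2$.

\begin{lemma}\label{holonomy}
There is a unit vector $v\in\Pi$, different from $e_{12}$ and from $-e_{31}$, such that $(a_1\cdot v)^2\leq b^2$ for every $a$.
\end{lemma}
\begin{proof}
The orthogonal map $S=R_{12}R_{23}R_{31}$ preserves $\Pi$ and reverses its orientation, so $Sv=-v$ for some unit vector $v\in\Pi$. Since $e_{12}$ and $-e_{31}$ are not opposite, we can choose the sign of $v$ so as to avoid both. The projection of $a_1-Sa_1$ on $\Pi$ is $b_{12}+R_{12}b_{23}+R_{12}R_{23}b_{31}$. Hence $2|a_1\cdot v|=|(a_1-Sa_1)\cdot v|\leq\sqrt3\,b$.
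\end{proof}

\begin{lemma}\label{fibre}
If $0<\Lambda\leq\mu$, $\mu\ell^2\leq1/4$ and $y\in H^1(0,\ell)$, then
\[
\int_0^\ell(y')^2-\Lambda y^2\geq\frac{\big(y(\ell)-y(0)\big)^2}{2\ell}-2\mu\,\ell\,y(0)^2\,.
\]
\end{lemma}
\begin{proof}
Combine $\int y^2\leq2\ell\,y(0)^2+2\ell^2\int(y')^2$ with $\big(y(\ell)-y(0)\big)^2\leq\ell\int(y')^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{balls}]
We first treat the case $k=3$. We use small parameters $s$, $d$ and $\delta\leq d^2$, to be chosen in this order; the constants $C$ and $\kappa$ depend only on $N$.

Let $\Omega$ be the union of the three balls and of seven open cylinders of radius $\delta$. Six of them are bridges, with axes the segments from $p_i\pm d\,t_{ij}$ to $p_j\pm d\,t_{ij}$. The last one is a dead end, with axis the segment from $p_1$ to $p_1+(1+s)v$. For small parameters, the parts of the cylinders outside the balls are disjoint, the dead end meets only the first ball, and $\Omega$ is a Lipschitz domain. Those parts are unions of segments parallel to the axes, whose lengths lie in $[d^2,4d^2]$ for the bridges and in $[s,2s]$ for the dead end. Calling $A$ the $(N-1)$-dimensional measure of a cross-section, we have
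\begin{equation}\label{volume}
|\Omega|\geq3|B_1|+sA\,.
\end{equation}

Let $0<\Lambda\leq\mu$, and let $u\in H^1(\Omega)$ have zero mean on each of the three balls. On the balls we write $u=\phi_a+w$, with $w$ orthogonal to all the eigenfunctions for $\mu$. By the spectral gap above $\mu$,
\begin{equation}\label{inballs}
\int_{\rm balls}|\nabla u|^2-\Lambda u^2\geq\kappa(\mu-\Lambda)|a|^2+\kappa\|w\|_{H^1}^2\,.
\end{equation}
The axes of the two bridges between the balls $i$ and $j$ meet the spheres at $p_i+\omega_\pm$ and $p_j+R_{ij}\omega_\pm$, where $\omega_\pm=\sqrt{1-d^2}\,e_{ij}\pm d\,t_{ij}$. The differences of $\phi_a$ between these points are $b_{ij}\cdot\omega_\pm$, and
\[
(b_{ij}\cdot\omega_+)^2+(b_{ij}\cdot\omega_-)^2\geq2d^2|b_{ij}|^2\,.
\]
At the foot of the dead end, $\phi_a$ equals $a_1\cdot v$. Let $\Gamma$ be the part of the spheres covered by the cylinders. On each piece of $\Gamma$ the oscillation of $\phi_a$ is at most $C\delta|a|$. We apply Lemma~\ref{fibre} on every segment and integrate over the cross-sections. Using Lemma~\ref{holonomy} and $\delta\leq d^2$, we obtain
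\begin{equation}\label{intubes}
\int_{\Omega\setminus{\rm balls}}|\nabla u|^2-\Lambda u^2\geq A\big(\kappa\,b^2-Cs\,b^2-Cd^2|a|^2\big)-\frac C{d^2}\int_\Gamma w^2\,.
\end{equation}
Fix $s$ so small that $Cs\leq\kappa$. The trace of $H^1(B_1)$ embeds in $L^q(\partial B_1)$ for some $q>2$, so $\int_\Gamma w^2\leq o(1)\|w\|_{H^1}^2$ as $\delta\to0$. For any fixed $d$ and for $\delta$ small, the last term in~\eqref{intubes} is therefore absorbed by~\eqref{inballs}. Adding the two inequalities, we find that $\int_\Omega|\nabla u|^2\geq\Lambda\int_\Omega u^2$ for
\[
\Lambda=\mu-C_3\,d^2A\,,
\]
with $C_3=C_3(N)$. This holds on a subspace of codimension three, so $\mu_3(\Omega)\geq\Lambda$. By~\eqref{volume}, if $d^2$ is small compared with $s$, and then $\delta$ is small, we get
\[
\Lambda^{\frac N2}|\Omega|>3\,\mu^{\frac N2}|B_1|\,.
\]
This proves the theorem for $k=3$.

For $k>3$, add to $\Omega$ far away $k-3$ disjoint balls whose first positive eigenvalue is $\Lambda$. The resulting set $\Omega'$ has at most $k$ eigenvalues smaller than $\Lambda$, zero eigenvalues included, so $\mu_k(\Omega')\geq\Lambda$. By scaling, $\Lambda^{N/2}|\Omega'|>k\,\mu^{N/2}|B_1|$, which is the required inequality.
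\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} P.~R.~S. Antunes, P. Freitas, \emph{Numerical optimization of low eigenvalues of the Dirichlet and Neumann Laplacians}, J. Optim. Theory Appl. {\bf 154} (2012), 235--257.
\bibitem{B} D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. {\bf 206} (2012), 1073--1083.
\bibitem{BH} D. Bucur, A. Henrot, \emph{Maximization of the second non-trivial Neumann eigenvalue}, Acta Math. {\bf 222} (2019), 337--361.
\bibitem{BMO} D. Bucur, E. Martinet, \'E. Oudet, \emph{Maximization of Neumann eigenvalues}, Arch. Ration. Mech. Anal. {\bf 247} (2023), Paper No.~19.
\bibitem{CM} B. Colbois, D. Maerten, \emph{Eigenvalues estimate for the Neumann problem of a bounded domain}, J. Geom. Anal. {\bf 18} (2008), 1022--1032.
\bibitem{GNP} A. Girouard, N. Nadirashvili, I. Polterovich, \emph{Maximization of the second positive Neumann eigenvalue for planar domains}, J. Differential Geom. {\bf 83} (2009), 637--661.
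\bibitem{JM} S. Jimbo, Y. Morita, \emph{Remarks on the behavior of certain eigenvalues on a singularly perturbed domain with several thin channels}, Comm. Partial Differential Equations {\bf 17} (1992), 523--552.
\bibitem{K} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{KS} R.~V. Kohn, G. Strang, \emph{Optimal design and relaxation of variational problems, I--III}, Comm. Pure Appl. Math. {\bf 39} (1986).
\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 109--145.
\bibitem{MP} D. Mazzoleni, A. Pratelli, \emph{Existence of minimizers for spectral problems}, J. Math. Pures Appl. {\bf 100} (2013), 433--453.
\bibitem{Na} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. {\bf 6} (1996), 877--897.
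\bibitem{PRF} G. Poliquin, G. Roy-Fortin, \emph{Wolf--Keller theorem for Neumann eigenvalues}, Ann. Sci. Math. Qu\'ebec {\bf 36} (2012), 169--178.
\bibitem{S} G. Szeg\H{o}, \emph{Inequalities for certain eigenvalues of a membrane of given area}, J. Rational Mech. Anal. {\bf 3} (1954), 343--356.
\bibitem{W} H.~F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. {\bf 5} (1956), 633--636.
\end{thebibliography}

\end{document}
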